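\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\mean}[1]{\{#1\}_\Omega}
\newcommand{\ro}{\varrho}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pg}{P_\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
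\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{How heavy must the water be?\\ Mass thresholds for steady viscous shallow water flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We study strong steady solutions of the compressible Navier--Stokes system with viscosity equal to the density, pressure $\ro^\gamma$ and slip boundary conditions. Axmann, Mucha and Pokorn\'y constructed such solutions in domains without axial symmetry, for forces $\FF\in L^p$, $3<p<6$, and sufficiently large mean density $m$. We treat every $p$ larger than the dimension and every smooth bounded domain, under an explicit condition on the mass. For large forces and no axial symmetry it reads $m^{\gamma-1}\ge C\norm{\FF}_p^2$ in the plane and $m^{\gamma-1}\ge C\norm{\FF}_p^4$ in space. In axially symmetric domains with friction we find the exact order $m^{(\gamma-3)/2}$ of the largest force admitting solutions with $\ro\le 2m$, for all $\gamma$ in the plane and for $\gamma\le5$ in space. In such domains a large mass compensates for an arbitrary force if and only if $\gamma>3$.

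\bigskip

{\bf key words:} steady compressible Navier--Stokes system, shallow water equations, density dependent viscosity, large forces, optimal mass condition, axially symmetric domains, Leray--Schauder degree.

\section{Introduction and the main result}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary (class $C^3$ suffices). We look for a density $\ro\ge0$ and a velocity $\uu$ such that
\begin{gather}
\dv(\ro\uu)=0,\label{CE}\\
\dv(\ro\uu\otimes\uu)-\dv\bigl(2\ro\D(\uu)\bigr)+\nabla\ro^\gamma=\ro\FF\quad\text{in }\Omega.\label{ME}
\end{gather}
Here $\D(\uu)=\frac12(\nabla\uu+\nabla^T\uu)$, $\gamma\ge1$, and $\FF$ is a given force. The case $d=\gamma=2$ is the viscous shallow water system. On the wall we impose the slip condition with a constant friction coefficient $f\ge0$,
\begin{equation}\label{BC}
\uu\cdot\nn=0,\qquad \bigl(2\ro\D(\uu)\nn\bigr)_\tau+f\uu=0\quad\text{on }\partial\Omega,
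\end{equation}
where $\nn$ is the outer normal and the subscript $\tau$ denotes the tangential part. The mass is fixed by
\begin{equation}\label{mass}
\io\ro\,dx=m|\Omega|.
\end{equation}
For $p>d$, a \emph{strong solution} is a pair $(\ro,\uu)\in W^{1,p}(\Omega)\times W^{2,p}(\Omega)$ with $\ro\ge0$ which satisfies \eqref{CE}--\eqref{mass}.

Axmann, Mucha and Pokorn\'y \cite{AMP} proved that a strong solution exists if $d=3$, $\gamma>1$, $3<p<6$, the domain is not axially symmetric, and $m$ is large enough in terms of $\norm{\FF}_p$. Their density is a small relative perturbation of $m$. They note that the planar case is analogous and that axially symmetric domains would need further assumptions. Their theorem does not quantify the mass. The condition imposed in their proof bounds $m^{\gamma-1}$ from below by a power of the force which exceeds $64$ and tends to infinity as $p\to6$. Heat conducting and reacting fluids of large density were treated in \cite{AMP2,AP}. For constant viscosities, large forces at sufficiently small Mach number are covered by Choe and Jin \cite{CJ} and by Dou, Jiang, Jiang and Yang \cite{DJJY}, while \cite{BdV,NP} develop the $L^p$ theory near equilibrium.

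Our aim is to find out how large the mass has to be. Let $\cR$ be the space of rigid velocity fields (those with $\D(\RR)=0$) which are tangent to $\partial\Omega$. The domain is \emph{axially symmetric} if $\cR\ne\{0\}$; in the plane this means a disc or an annulus. Put
\[
\kappa=1\quad\text{if }\cR=\{0\},\qquad\qquad \kappa=f/m\quad\text{if }\cR\neq\{0\}.
\]
Throughout the paper $f_0>0$ is an arbitrary fixed number, and
\begin{equation}\label{standing}
\gamma\ge1,\qquad d<p<\infty,\qquad m\ge1,\qquad 0\le f\le f_0m .
\end{equation}
The positive constants $c$, $C$, $C_0$ depend only on $\Omega$, $\gamma$, $p$ and $f_0$.

\begin{thm}\label{main}
Assume \eqref{standing} and $\kappa>0$. For $\FF\in L^p(\Omega)$ let
\[
\Lambda=\norm{\FF}_p+\kappa^{-2}\norm{\FF}_2^2+(d-2)\norm{\FF}_2^4 .
\]
There is a constant $C_0$ such that, whenever
\begin{equation}\label{cond}
m^{\gamma-1}\ge C_0\Lambda,
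\end{equation}
problem \eqref{CE}--\eqref{mass} has a strong solution with $m/2\le\ro\le2m$. It satisfies
\[
\norm{\uu}_{1,2}\le C\kappa^{-1}\norm{\FF}_2,\qquad
\norm{\uu}_{C^1}+m^{\gamma-2}\norm{\ro-m}_\infty\le C\bigl(\Lambda+\Lambda^{1/2}\bigr).
\]
\end{thm}

This contains the theorem of \cite{AMP}. The range $p>d$ is optimal, see the end of Section \ref{sec:nec}. Our second result shows that the linear and the quadratic term in $\Lambda$ cannot be dispensed with. It applies to all strong solutions, including those with vacuum.

\begin{thm}\label{nec}
Assume \eqref{standing}. Let $(\ro,\uu)$ be a strong solution, $K=\max\ro/m$, and $A>0$.
\begin{itemize}
\item[(i)] If $\FF=A\ee_1$, then $K^\gamma m^{\gamma-1}\ge cA$.
\item[(ii)] Let $\Omega$ be invariant under rotations about the $x_3$-axis (about the origin if $d=2$), and let $\RR=(-x_2,x_1,0)$, respectively $\RR=(-x_2,x_1)$. If $\FF=A\RR$, then $f>0$ and
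\[
K^{\gamma+5}\,m^{\gamma-1}\ge c\,\kappa^{-2}A^2 .
\]
\end{itemize}
\end{thm}

To compare the two theorems, let $A_*(m)$ be the supremum of all $A\geq 0$ such that every force with $\norm{\FF}_p\le A$ admits a strong solution with $\ro\le2m$. Inserting the quantities below into \eqref{cond} and into Theorem \ref{nec}, we obtain the following.

\begin{cor}\label{cor}
Assume \eqref{standing}.
\begin{itemize}
\item[(a)] If $\Omega$ is not axially symmetric, then $c\,m^{\frac{\gamma-1}{2d-2}}\le A_*(m)\le C\,m^{\gamma-1}$.
\item[(b)] Let $\Omega$ be axially symmetric. If $d=2$, or if $d=3$ and $f\le f_0m^{(5-\gamma)/4}$, then
\[
c\,f\,m^{\frac{\gamma-3}2}\le A_*(m)\le C\,f\,m^{\frac{\gamma-3}2}.
\]
\item[(c)] Let $\Omega$ be axially symmetric, $d\in\{2,3\}$, and let $f$ be fixed. Then $A_*(m)\to\infty$ as $m\to\infty$ if and only if $f>0$ and $\gamma>3$.
\end{itemize}
\end{cor}

For fixed $f$, part (b) covers all $\gamma\le5$ in space. For shallow water in a circular basin it gives $A_*(m)\sim fm^{-1/2}$, so there the admissible force \emph{decreases} with the mass.

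A formal computation explains these exponents. The relative fluctuation of the density is of the order of the squared Mach number $|\uu|^2/m^{\gamma-1}$, and the velocity is of order $\norm{\FF}/\kappa$. In a symmetric vessel a torque of order $m$ is balanced by the wall friction alone. The fluid therefore spins with speed of order $m/f$, and the squared Mach number is of order $m^{3-\gamma}$. The effect of rotation on the mass needed to avoid vacuum also appears in the work of Liu \cite{Liu} on unforced rigid rotations.

We do not determine the optimal power of the force in domains without symmetry; by (a) it lies between $1$ and $2d-2$. Nor do we know whether the quartic term for $d=3$ is needed. It corresponds to concentration of the whole dissipation at the viscous scale, and we expect its removal to be related to the open Liouville problem for steady incompressible flows \cite[Chapter X]{Gal}. Finally, Theorem \ref{nec} does not exclude solutions for which $\ro/m$ is very large.

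The proof of Theorem \ref{main} differs from that of \cite{AMP} in three respects. The nested fixed point arguments are replaced by one degree argument, which needs smallness of $\norm{\ro-m}_\infty/m$ and $\norm{\uu}_{C^1}/m^{\gamma-1}$ but not of $\nabla\ro/m$. In space, these two norms are estimated by a scale invariant interpolation. In the plane, we use a bound for the vorticity which is independent of the drift. That bound adapts an idea from the inviscid limit with Navier conditions \cite{CMR,Kel}. The linear theory rests on the decomposition method of Novotn\'y and Padula \cite{NP}, as does \cite{AMP}. The unknown $\log\ro$ is customary for these viscosities, see e.g.\ \cite{BZZ}.

We write $\norm{\cdot}_q$ and $\norm{\cdot}_{k,q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$, $\norm{\uu}_{C^1}=\norm{\uu}_\infty+\norm{\nabla\uu}_\infty$, and $\mean{g}$ for the mean value of $g$. The operator $\Pg$ assigns to a vector field the mean-free potential of the gradient part of its Helmholtz decomposition. It is bounded from $L^q$ to $W^{1,q}$ for $1<q<\infty$ \cite[Chapter III]{Gal}, and $\Pg\nabla\phi=\phi-\mean{\phi}$.

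\section{A priori estimates}\label{sec:apriori}

Set
\[
a=\gamma m^{\gamma-1}\ge1,\qquad \beta=f/m\le f_0,\qquad B=\norm{\FF}_2,\qquad M=B/\kappa .
\]
Note that $B\le CM$ and $M^2\le\Lambda$. We seek the density in the form
\[
\ro=m\eta,\qquad \eta=\eta[\sigma]=e^\sigma/\mean{e^\sigma},\qquad\mean{\sigma}=0,
\]
so that \eqref{mass} holds automatically and $\nabla\eta=\eta\nabla\sigma$. For $t\in[0,1]$ consider the problem
\begin{equation}\label{Pt}
\begin{gathered}
\dv\uu+\uu\cdot\nabla\sigma=0,\\
-2\dv\D(\uu)-2\D(\uu)\nabla\sigma+a\eta^{\gamma-1}\nabla\sigma+(1-t)\uu+t\,\uu\cdot\nabla\uu=t\FF\quad\text{in }\Omega,\\
\uu\cdot\nn=0,\qquad \bigl(2\D(\uu)\nn\bigr)_\tau+t\beta\eta^{-1}\uu=0\quad\text{on }\partial\Omega .
\end{gathered}
\end{equation}
For $t=1$ this is \eqref{CE}--\eqref{BC} divided by $\ro$. We work in the Banach space
\[
X=\bigl\{(\uu,\sigma)\in C^1(\overline\Omega;\mathbb{R}^d)\times C(\overline\Omega):\ \uu\cdot\nn=0\text{ on }\partial\Omega,\ \mean{\sigma}=0\bigr\}.
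\]
For $\delta\in(0,\frac14]$ let $\cO\subset X$ be the bounded open neighbourhood of zero given by
\begin{equation}\label{O}
\norm{\uu}_{C^1}<\delta a,\qquad\norm{\sigma}_\infty<\delta,\qquad\text{and, if $d=2$,}\quad\norm{\uu}_{1,4}^2<\delta a .
\end{equation}
On $\overline\cO$ we have $\frac12\le e^{-2\delta}\le\eta\le e^{2\delta}\le2$. The constants $c$ and $C$ below do not depend on $\delta$ or $t$.

We need the following linearization. Given $(\UU,\bar\sigma)\in\overline\cO$, put $\bar\eta=\eta[\bar\sigma]$ and $\mathbb{M}=2\D(\UU)+a(1-\bar\eta^{\gamma-1})\mathbb{I}$. For given vector fields $\bg$, $\bb$ we look for $\uu$, a mean-free function $\sigma$ and a number $\lambda$ such that
\begin{equation}\label{L}
\begin{gathered}
\dv\uu+\UU\cdot\nabla\sigma=\lambda,\qquad
-2\dv\D(\uu)+\uu+a\nabla\sigma=\bg+\mathbb{M}\nabla\sigma\quad\text{in }\Omega,\\
\uu\cdot\nn=0,\qquad\bigl(2\D(\uu)\nn\bigr)_\tau=\bb_\tau+t\beta\,\UU\,\Pg(\bar\eta^{-1}\nabla\sigma)\quad\text{on }\partial\Omega .
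\end{gathered}
\end{equation}

\begin{prop}\label{lin}
There is $\delta_0=\delta_0(\Omega,\gamma,p,f_0)>0$ with the following property. If $\delta\le\delta_0$ and $q\in\{2,4,p\}$, then for all $\bg\in L^q(\Omega)$ and $\bb\in W^{1,q}(\Omega)$ problem \eqref{L} has exactly one solution in $W^{2,q}(\Omega)\times W^{1,q}(\Omega)\times\mathbb{R}$, and
\begin{equation}\label{linest}
\norm{\uu}_{2,q}+a\norm{\sigma}_{1,q}\le CN_q,\qquad N_q=\norm{\bg}_q+\norm{\bb}_{1,q}.
\end{equation}
\end{prop}

The proof is given in Section \ref{sec:approx} and uses nothing from the rest of this section. By uniqueness for $q=2$, the solution does not depend on $q$. Sobolev's embedding yields
\begin{equation}\label{sup1}
\norm{\uu}_{C^1}+a\norm{\sigma}_\infty\le CN_q,\qquad q\in\{4,p\}.
\end{equation}
For $d=3$ define $\theta\in(0,1)$ by $\frac{1-\theta}2+\frac\theta p=\frac13$. The Gagliardo--Nirenberg inequality $\norm{\phi}_\infty\le C\norm{\phi}_6^{1-\theta}\norm{\phi}_{1,p}^\theta$ and the embedding $W^{1,2}\subset L^6$ give
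\begin{equation}\label{sup2}
\norm{\uu}_{C^1}+a\norm{\sigma}_\infty\le CN_2^{1-\theta}N_p^\theta .
\end{equation}

Since $\Pg(\eta^{-1}\nabla\sigma)=\mean{\eta^{-1}}-\eta^{-1}$, problem \eqref{Pt} is precisely \eqref{L} with $(\UU,\bar\sigma)=(\uu,\sigma)$, $\lambda=0$ and
\begin{equation}\label{data}
\bg=t(\FF+\UU-\UU\cdot\nabla\UU),\qquad\bb=-t\beta\mean{\bar\eta^{-1}}\UU .
\end{equation}
Any splitting of these data thus induces a splitting of a solution of \eqref{Pt}, with the coefficients of \eqref{L} kept fixed. The goal of this section is the following bound.

\begin{prop}\label{apriori}
There is $\delta=\delta(\Omega,\gamma,p,f_0)\in(0,\delta_0]$ such that, for $\kappa>0$ and $t\in[0,1]$, every solution $(\uu,\sigma)\in\overline\cO\cap(W^{2,p}\times W^{1,p})$ of \eqref{Pt} satisfies
\begin{equation}\label{final}
\norm{\uu}_{1,2}\le CM,\qquad\norm{\uu}_{C^1}+a\norm{\sigma}_\infty\le C\bigl(\Lambda+\Lambda^{1/2}\bigr).
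\end{equation}
If $d=2$, then also $\norm{\uu}_{1,4}\le CM$.
\end{prop}

Until the end of the section, $(\uu,\sigma)$ is such a solution.

\subsubsection*{The energy estimate}

Only the rigid part of the velocity is affected by the smallness of the friction.

\begin{lem}\label{energy}
We have $\uu=\RR+\ww$ with $\RR\in\cR$, $\norm{\RR}_{C^1}\le CM$ and $\norm{\ww}_{1,2}\le CB$.
\end{lem}

\begin{proof}
Introduce the non-negative bilinear form
\[
\langle\vv,\bpsi\rangle=(1-t)\io\eta\,\vv\cdot\bpsi\,dx+t\beta\ib\vv\cdot\bpsi\,dS .
\]
Multiply the momentum equation in \eqref{Pt} by $\eta\uu$, and by $\eta\RR'$ with $\RR'\in\cR$. The convective and pressure terms drop out, because $\dv(\eta\uu)=0$, $\D(\RR')=0$, and both $\eta^{\gamma-1}\nabla\sigma$ and $\eta^\gamma\nabla\sigma$ are gradients. Thus
\begin{equation}\label{en}
2\io\eta|\D(\uu)|^2dx+\langle\uu,\uu\rangle=t\io\eta\FF\cdot\uu\,dx,\qquad
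\langle\uu,\RR'\rangle=t\io\eta\FF\cdot\RR'\,dx .
\end{equation}
We use Korn's inequality in the following form: each $\vv\in W^{1,2}(\Omega)$ tangent to $\partial\Omega$ can be written as $\vv=\vv_0+\RR_0$ with $\RR_0\in\cR$ and $\norm{\vv_0}_{1,2}\le C\norm{\D(\vv)}_2$. If $\cR=\{0\}$, the lemma follows from the first identity in \eqref{en}.

Otherwise $\beta=\kappa>0$, and $\nu=1-t+t\beta\ge c\kappa$. The space $\cR$ has finite dimension, and a rigid field vanishing on $\partial\Omega$ is zero. Hence
\begin{equation}\label{form}
\langle\RR',\RR'\rangle\ge c\nu\norm{\RR'}_{C^1}^2\quad(\RR'\in\cR),\qquad\langle\vv,\vv\rangle\le C\nu\norm{\vv}_{1,2}^2 .
\end{equation}
Let $\RR$ be the projection of $\uu$ onto $\cR$ which is orthogonal with respect to $\langle\cdot,\cdot\rangle$, and let $\ww=\uu-\RR$. The second identity in \eqref{en} with $\RR'=\RR$ gives $\norm{\RR}_{C^1}\le CB/\nu\le CM$. Subtracting it from the first one, we get
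\[
2\io\eta|\D(\ww)|^2dx+\langle\ww,\ww\rangle=t\io\eta\FF\cdot\ww\,dx\le CB\norm{\ww}_2 .
\]
Write $\ww=\ww_0+\RR_0$ as in Korn's inequality. From $\langle\ww,\RR_0\rangle=0$ we infer $\langle\RR_0,\RR_0\rangle\le\langle\ww_0,\ww_0\rangle$, so $\norm{\RR_0}_{C^1}\le C\norm{\ww_0}_{1,2}$ by \eqref{form}. Therefore $\norm{\ww}_{1,2}\le C\norm{\D(\ww)}_2$, and the lemma follows.
\end{proof}

In particular, the first bound in \eqref{final} holds.

\subsubsection*{Three dimensions}

Here we take $\delta=\delta_0$. Let $Y=\norm{\ww}_{C^1}$ and $V=B^{2/3}Y^{1/3}$. By Lemma \ref{energy} and interpolation,
\begin{equation}\label{interp}
\norm{\ww}_{1,q}\le CB^{2/q}Y^{1-2/q}\quad(q=2,p),\qquad
\norm{\ww}_\infty\le C\norm{\ww}_6^{2/3}Y^{1/3}\le CV .
\end{equation}
Split the data \eqref{data} as $(\bg_1,\bb)+(\bg_2,0)$, where
\[
\bg_1=t(\FF+\uu-\RR\cdot\nabla\RR),\qquad\bg_2=-t(\ww\cdot\nabla\RR+\uu\cdot\nabla\ww).
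\]
For the first pair,
\[
\norm{\bg_1}_p+\norm{\bb}_{1,p}\le C\bigl(\norm{\FF}_p+M+M^2+B^{2/p}Y^{1-2/p}\bigr).
\]
For the second one we have $|\bg_2|\le C(M+V)(|\ww|+|\nabla\ww|)$ pointwise. By \eqref{interp} and the definition of $\theta$,
\[
\norm{\bg_2}_2^{1-\theta}\norm{\bg_2}_p^\theta\le C(M+V)B^{2/3}Y^{1/3}\le C(M^2+V^2).
\]
We apply \eqref{sup1} to the first pair and \eqref{sup2} to the second, and obtain
\[
\norm{\uu}_{C^1}+a\norm{\sigma}_\infty\le C\bigl(\norm{\FF}_p+M+M^2+B^{2/p}Y^{1-2/p}+B^{4/3}Y^{2/3}\bigr).
\]
Since $Y\le\norm{\uu}_{C^1}+CM$, Young's inequality yields
\[
\norm{\uu}_{C^1}+a\norm{\sigma}_\infty\le C\bigl(\norm{\FF}_p+M+M^2+B^4\bigr).
\]
This proves Proposition \ref{apriori} for $d=3$.

\subsubsection*{Two dimensions}

In the plane, interpolation with the energy alone would miss the quadratic bound. We use the vorticity to control $Z=\norm{\uu}_{1,4}$ linearly by the force.

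Let $(\uu_1,\sigma_1,\lambda_1)$ solve \eqref{L} with data $(t\FF,0)$, and let $(\uu_2,\sigma_2,\lambda_2)$ solve it with data $\bigl(t(\uu-\uu\cdot\nabla\uu),\bb\bigr)$. Then $\uu=\uu_1+\uu_2$ and $\sigma=\sigma_1+\sigma_2$. By \eqref{linest}, the inequality $\norm{\uu}_\infty\le CZ$ and \eqref{O},
\[
\norm{\uu_1}_{2,2}+a\norm{\sigma_1}_{1,2}\le CB,\qquad a\norm{\sigma_2}_{1,4}\le C(Z+Z^2)\le C\delta a .
\]
Moreover, $\dv\uu_2=\mean{\uu\cdot\nabla\sigma_2}-\uu\cdot\nabla\sigma_2$. Consequently,
\begin{align}
\norm{\dv\uu}_4&\le C\norm{\uu_1}_{2,2}+C\norm{\uu}_\infty\norm{\nabla\sigma_2}_4\le C(B+\delta Z),\label{divest}\\
\bigl\||\nabla\uu|\,|\nabla\sigma|\bigr\|_2&\le\norm{\nabla\uu}_\infty\norm{\nabla\sigma_1}_2+\norm{\nabla\uu}_4\norm{\nabla\sigma_2}_4\le C(B+\delta Z).\label{prodest}
\end{align}

Put $\omega=\curl\uu$ and $\zeta=\omega/\eta\in W^{1,p}(\Omega)$. Then
\[
\nabla\omega=\eta\nabla\zeta+\omega\nabla\sigma,\qquad \curl(\uu\cdot\nabla\uu)=\dv(\omega\uu)=\eta\uu\cdot\nabla\zeta .
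\]
Hence the curl of the momentum equation reads
\begin{equation}\label{vort}
-\dv(\eta\nabla\zeta)+t\,\eta\uu\cdot\nabla\zeta+(1-t)\eta\zeta=\dv(\omega\nabla\sigma)+\curl\bigl(t\FF+2\D(\uu)\nabla\sigma\bigr)
\end{equation}
in $W^{-1,2}(\Omega)$. On $\partial\Omega$, with the unit tangent $\btau$,
\[
\pm\omega=\partial_\nn\uu\cdot\btau-\partial_{\btau}\uu\cdot\nn=2\D(\uu)\nn\cdot\btau+2\,\uu\cdot\partial_{\btau}\nn,
\]
where we differentiated $\uu\cdot\nn=0$ along the boundary. The slip condition thus gives $k:=\max_{\partial\Omega}|\zeta|\le C\norm{\uu}_\infty$.

We test \eqref{vort} with $\phi=(|\zeta|-k)_+\sgn\zeta\in W_0^{1,2}(\Omega)$. The drift term equals $\frac t2\io\eta\uu\cdot\nabla\phi^2\,dx=0$, and the zero order term is non-negative. By \eqref{prodest} we get $\norm{\nabla\phi}_2\le C(B+\delta Z)$. As $|\zeta|\le k+|\phi|$, it follows that
\begin{equation}\label{omest}
\norm{\omega}_4\le C\bigl(\norm{\uu}_\infty+B+\delta Z\bigr).
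\end{equation}

Next we use the inequality $Z\le C(\norm{\omega}_4+\norm{\dv\uu}_4+\norm{\uu}_4)$. To see it, write $\uu=\nabla\Pg\uu+\nabla^\perp\psi$ with $\psi$ mean-free and locally constant on $\partial\Omega$. Then apply the $W^{2,4}$ estimates for the Neumann and the Dirichlet problem; the boundary values of $\psi$ are bounded by $C\norm{\uu}_4$. Together with \eqref{divest} and \eqref{omest}, we arrive at
\[
Z\le C\bigl(\norm{\uu}_\infty+B\bigr)+C\delta Z .
\]
We now fix $\delta\le\delta_0$ so small that the last term is at most $Z/2$. The embedding $W^{1,4}(\Omega)\subset C(\overline\Omega)$ is compact, so $\norm{\uu}_\infty\le\varepsilon Z+C_\varepsilon\norm{\uu}_2$ for every $\varepsilon>0$. Hence $Z\le CM$ by Lemma \ref{energy}.

Finally, \eqref{sup1} with $q=p$ for $(\uu_1,\sigma_1)$ and with $q=4$ for $(\uu_2,\sigma_2)$ gives
\[
\norm{\uu}_{C^1}+a\norm{\sigma}_\infty\le C\bigl(\norm{\FF}_p+Z+Z^2\bigr)\le C\bigl(\norm{\FF}_p+M+M^2\bigr).
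\]
The proof of Proposition \ref{apriori} is complete. \qed

\section{Construction of solutions}\label{sec:approx}

\subsubsection*{The linear problem}

We start with two auxiliary problems, for $q\in\{2,4,p\}$. The first one is the Lam\'e system
\begin{equation}\label{lame}
-2\dv\D(\vv)+\vv=\bg\ \text{ in }\Omega,\qquad\vv\cdot\nn=0,\quad\bigl(2\D(\vv)\nn\bigr)_\tau=\bb_\tau\ \text{ on }\partial\Omega .
\end{equation}
By Korn's inequality its bilinear form is coercive on tangent $W^{1,2}$ fields. This gives a unique weak solution, and it also implies the complementing condition. The elliptic theory \cite{ADN} then shows that $\vv\in W^{2,q}(\Omega)$, with $\norm{\vv}_{2,q}\le C(\norm{\bg}_q+\norm{\bb}_{1,q})$.

The second one is the steady transport equation.

\begin{lem}\label{transport}
Let $\UU\in C^1(\overline\Omega)$ be tangent to $\partial\Omega$, with $\norm{\UU}_{C^1}\le\delta a$ and $\delta$ small. For $\psi\in W^{1,q}(\Omega)$ the equation $\frac a2\sigma+\UU\cdot\nabla\sigma=\psi$ has a unique solution $\sigma=\cT\psi\in W^{1,q}(\Omega)$, and $a\norm{\cT\psi}_{1,q}\le C\norm{\psi}_{1,q}$.
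\end{lem}

\begin{proof}
The flow $\Gamma_s$ of $\UU$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. Gronwall's lemma gives $\norm{\psi\circ\Gamma_{-s}}_{1,q}\le Ce^{C\delta as}\norm{\psi}_{1,q}$ for $s\ge0$. For small $\delta$, the function
\[
\cT\psi=\int_0^\infty e^{-as/2}\,\psi\circ\Gamma_{-s}\,ds
\]
therefore satisfies the estimate. It solves the equation, by differentiation along the flow for smooth $\psi$ and by density in general. A solution with $\psi=0$ satisfies $a\io\sigma^2dx=\io\sigma^2\dv\UU\,dx$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
We first omit from \eqref{L} the two terms containing $\mathbb{M}$ and $\Pg$, and call the result the reduced problem.

\emph{Step 1: decomposition.} For mean-free $\sigma\in W^{1,q}(\Omega)$ let $\phi$ be the mean-free solution of
\[
2\Delta\phi=a\sigma\ \text{ in }\Omega,\qquad\nabla\phi\cdot\nn=0\ \text{ on }\partial\Omega .
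\]
Then $\norm{\phi}_{2,q}\le Ca\norm{\sigma}_q$, $\norm{\phi}_{3,q}\le Ca\norm{\sigma}_{1,q}$, and $2\dv\D(\nabla\phi)=a\nabla\sigma$. Differentiating the Neumann condition along the boundary, we find $(\D(\nabla\phi)\nn)_\tau=-(\mathbb{S}\nabla\phi)_\tau$, where $\mathbb{S}\in C^1(\overline\Omega)$ is an extension of the shape operator of $\partial\Omega$.

Thus $\uu$ satisfies the momentum equation and the boundary conditions of the reduced problem if and only if $\vv=\uu-\nabla\phi$ solves \eqref{lame} with data $(\bg-\nabla\phi,\ \bb+2\mathbb{S}\nabla\phi)$. This determines $\vv=\vv[\sigma]$, and
\begin{equation}\label{vest}
\norm{\vv}_{2,q}\le C\bigl(N_q+a\norm{\sigma}_q\bigr).
\end{equation}
The first equation in \eqref{L} becomes $\frac a2\sigma+\UU\cdot\nabla\sigma=\lambda-\dv\vv$. Since $\cT1=2/a$ and $\lambda$ is free, the reduced problem is equivalent to
\begin{equation}\label{fred}
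\sigma+\cT\dv\vv[\sigma]-\mean{\cT\dv\vv[\sigma]}=0 .
\end{equation}
By \eqref{vest}, the linear part of the affine map $\sigma\mapsto\vv[\sigma]$ is compact from $W^{1,q}$ to $W^{2,q}$. So the Fredholm alternative applies to \eqref{fred}, and it suffices to prove \eqref{linest} for an arbitrary solution.

\emph{Step 2: the estimate.} From \eqref{vest}, \eqref{fred} and Lemma \ref{transport},
\[
\norm{\uu}_{2,q}+a\norm{\sigma}_{1,q}\le C\bigl(N_q+a\norm{\sigma}_q\bigr).
\]
As $\norm{\sigma}_q\le\varepsilon\norm{\sigma}_{1,q}+C_\varepsilon\norm{\sigma}_2$, it remains to show that $a\norm{\sigma}_2\le CN_2$. For tangent fields $\bpsi\in W^{1,2}(\Omega)$ we have
\[
\io\bigl(2\D(\uu):\D(\bpsi)+\uu\cdot\bpsi-a\sigma\dv\bpsi\bigr)dx=\io\bg\cdot\bpsi\,dx+\ib\bb\cdot\bpsi\,dS .
\]
The choice $\bpsi=\nabla\phi$ gives $a\norm{\sigma}_2\le C(\norm{\uu}_{1,2}+N_2)$. For $\bpsi=\uu$ we note that
\[
a\io\sigma\dv\uu\,dx=\frac a2\io\sigma^2\dv\UU\,dx\le C\delta a^2\norm{\sigma}_2^2,
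\]
whence $\norm{\uu}_{1,2}^2\le CN_2^2+C\delta a^2\norm{\sigma}_2^2$. For small $\delta$ these two bounds imply $a\norm{\sigma}_2\le CN_2$. The reduced problem is therefore uniquely solvable, and its solution obeys \eqref{linest}.

\emph{Step 3: the omitted terms.} Since $\norm{\UU}_{C^1}\le\delta a$ and $|1-\bar\eta^{\gamma-1}|\le C\delta$,
\[
\norm{\mathbb{M}\nabla\sigma}_q+\norm{t\beta\,\UU\,\Pg(\bar\eta^{-1}\nabla\sigma)}_{1,q}\le C\delta a\norm{\sigma}_{1,q}.
\]
After decreasing $\delta_0$, the contraction principle gives existence, uniqueness and \eqref{linest} for the full problem \eqref{L}.
\end{proof}

\subsubsection*{Elimination of the linearization}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Proposition \ref{apriori}. For $t\in[0,1]$ and $(\UU,\bar\sigma)\in\overline\cO$ let $\Phi(t,\UU,\bar\sigma)=(\uu,\sigma)$ be the solution of \eqref{L} with the data \eqref{data}. By Proposition \ref{lin}, the range of $\Phi$ is bounded in $W^{2,p}\times W^{1,p}$, hence relatively compact in $X$.

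The map $\Phi$ is continuous. Indeed, let its arguments converge in $[0,1]\times X$. Then the coefficients of \eqref{L} converge uniformly, $\UU$ converges in $C^1$, and the data converge in $L^p\times W^{1,p}$. Every weak accumulation point of the solutions in $W^{2,p}\times W^{1,p}\times\mathbb{R}$ thus solves the limit problem. Uniqueness and compactness give convergence in $X$.

At a fixed point of $\Phi(t,\cdot)$ we have $\dv(\eta\uu)=\lambda\eta$, and integration over $\Omega$ shows that $\lambda=0$. So every fixed point in $\overline\cO$ solves \eqref{Pt} and satisfies the bounds of Proposition \ref{apriori}. If \eqref{cond} holds with $C_0\ge1$, then, since $a\ge1$,
\[
\Lambda+\Lambda^{1/2}\le2C_0^{-1/2}a,\qquad M^2\le C_0^{-1}a .
\]
For large $C_0$ all inequalities in \eqref{O} are therefore strict at every fixed point. In other words, $\Phi(t,\cdot)$ has no fixed point on $\partial\cO$.

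Since $\Phi(0,\cdot)=0\in\cO$, the homotopy invariance of the Leray--Schauder degree \cite[\S8]{Dei} gives $\deg(\mathrm{Id}-\Phi(1,\cdot),\cO,0)=1$. Hence $\Phi(1,\cdot)$ has a fixed point $(\uu,\sigma)\in\cO$, and $(m\eta[\sigma],\uu)$ is a strong solution with $m/2\le\ro\le2m$. The asserted estimates follow from \eqref{final}, because $\norm{\ro-m}_\infty\le Cm\norm{\sigma}_\infty$.
\end{proof}

\section{Necessity of the mass condition}\label{sec:nec}

Let $(\ro,\uu)$ be any strong solution, and put $\eta=\ro/m$, $P=m^{\gamma-1}\eta^\gamma$, $\beta=f/m$. Now $\eta$ may vanish, so Korn's inequality is not available, and we rely on exact identities. Recall that $\eta\in C(\overline\Omega)$, $\uu\in C^1(\overline\Omega)$, $0\le\eta\le K$ and $K\geq1$.

For every $\bpsi\in C^1(\overline\Omega)$, not necessarily tangent, \eqref{ME} and \eqref{BC} give
\begin{multline}\label{weak}
\io\bigl(\eta\uu\otimes\uu-2\eta\D(\uu)+P\,\mathbb{I}\bigr):\nabla\bpsi\,dx+\io\eta\FF\cdot\bpsi\,dx\\
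=\ib\Bigl[\bigl(P-2\eta\,\nn\cdot\D(\uu)\nn\bigr)\,\bpsi\cdot\nn+\beta\,\uu\cdot\bpsi\Bigr]dS .
\end{multline}
For $s>1$ the continuity equation implies $\dv(\eta^s\uu)=(1-s)\eta^s\dv\uu$. Integrating, and letting $s\to1$ for the endpoint, we get
\begin{equation}\label{renorm}
\io\eta^s\dv\uu\,dx=0\qquad\text{for all }s\ge1 .
\end{equation}
Thus \eqref{weak} with $\bpsi=\uu$ is the energy equality
\begin{equation}\label{ee}
2\io\eta|\D(\uu)|^2dx+\beta\ib|\uu|^2dS=\io\eta\FF\cdot\uu\,dx .
\end{equation}

The key observation is that, because the viscosity equals the density, the normal viscous stress on the wall is a tangential divergence.

\begin{lem}\label{wall}
For every $g\in C^1(\overline\Omega)$,
\[
\ib\eta\,\bigl(\nn\cdot\D(\uu)\nn\bigr)\,g\,dS=\ib\eta\,\uu\cdot\nabla g\,dS .
\]
\end{lem}

\begin{proof}
Let $r$ be the distance to $\partial\Omega$, and take $\chi\in C_c^\infty([0,\infty))$ with $\int_0^\infty\chi\,ds=1$, so that $\int_0^\infty s\chi'(s)\,ds=-1$. Testing \eqref{CE} with $\varepsilon^{-1}\chi(r/\varepsilon)g$, we find
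\[
\io\eta\,\uu\cdot\nabla g\;\varepsilon^{-1}\chi(r/\varepsilon)\,dx+\io\eta\,g\,(\uu\cdot\nabla r)\,\varepsilon^{-2}\chi'(r/\varepsilon)\,dx=0 .
\]
At the point $y-r\nn(y)$, $y\in\partial\Omega$, we have $\uu\cdot\nabla r=r\,(\nn\cdot\D(\uu)\nn)(y)+o(r)$, uniformly in $y$. It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
(i) Since $\ee_1=\nabla x_1$, the right-hand side of \eqref{ee} vanishes. Hence $\eta\D(\uu)=0$ in $\overline\Omega$ and $\beta\uu=0$ on $\partial\Omega$. Now \eqref{weak} with $\bpsi=\ee_1$ gives
\[
A|\Omega|=\ib P\,n_1\,dS\le|\partial\Omega|\,m^{\gamma-1}K^\gamma .
\]

(ii) Denote
\[
J=\io\eta|\RR|^2dx,\qquad T=\io\eta|\uu|^2dx,\qquad H=\norm{\uu}_{L^2(\partial\Omega)} .
\]
The set $\{x\in\Omega:|\RR(x)|^2\le s\}$ has measure at most $Cs$. For $s=c/K$ it carries at most half of the mass, so $J\ge c/K$.

The choice $\bpsi=\RR$ in \eqref{weak} gives the balance of torques
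\begin{equation}\label{torque}
AJ=\beta\ib\uu\cdot\RR\,dS\le C\beta H .
\end{equation}
In particular $\beta=\kappa>0$. By \eqref{ee} and the Cauchy--Schwarz inequality, $\beta H^2\le A(JT)^{1/2}$. Combining this with \eqref{torque}, we obtain
\begin{equation}\label{Tlow}
T\ge\frac{\beta^2H^4}{A^2J}\ge cJH^2\ge\frac{cH^2}{K}.
\end{equation}

Next we take $\bpsi=x$ in \eqref{weak}. We use $\RR\cdot x=0$, identity \eqref{renorm} with $s=1$, and Lemma \ref{wall} with a fixed extension $g\in C^1(\overline\Omega)$ of $x\cdot\nn$. The result is
\[
T+d\io P\,dx=\ib\bigl(Pg-2\eta\,\uu\cdot\nabla g+\beta\,\uu\cdot x\bigr)dS\le C\bigl(m^{\gamma-1}K^\gamma+KH\bigr).
\]
By \eqref{Tlow} and Young's inequality,
\[
H^2\le C\bigl(m^{\gamma-1}K^{\gamma+1}+K^4\bigr)\le Cm^{\gamma-1}K^{\gamma+3}.
\]
Finally, \eqref{torque} gives $A/\kappa\le CH/J\le CKH$, and (ii) follows.
\end{proof}

We conclude by showing that Theorem \ref{main} fails for $p=d$. Take $\FF=\nabla\phi$ with an unbounded $\phi\in W^{1,d}(\Omega)$, and let $\kappa>0$. Suppose that $(\ro,\uu)\in W^{1,d}\times W^{2,d}$ is a solution with $m/2\le\ro\le2m$. Equality \eqref{ee} is still valid and its right-hand side is zero, so $\uu=0$. Then \eqref{ME} says that $\phi-\int_m^\ro\gamma s^{\gamma-2}ds$ is constant, which is impossible. Thus no such solution exists, whatever the value of $m$.

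\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{AMP} \v{S}.~Axmann, P.~B.~Mucha, M.~Pokorn\'y, Steady solutions to viscous shallow water equations. The case of heavy water, arXiv:1607.04175.

\bibitem{AMP2} \v{S}.~Axmann, P.~B.~Mucha, M.~Pokorn\'y, Steady solutions to the Navier--Stokes--Fourier system for dense compressible fluid, \emph{Topol. Methods Nonlinear Anal.} 52 (2018).

\bibitem{AP} \v{S}.~Axmann, M.~Pokorn\'y, Steady solutions to a model of compressible chemically reacting fluid with high density, arXiv:1912.12543.

\bibitem{BdV} H.~Beir\~ao da Veiga, An $L^p$-theory for the $n$-dimensional, stationary, compressible Navier--Stokes equations, and the incompressible limit for compressible fluids. The equilibrium solutions, \emph{Comm. Math. Phys.} 109 (1987), 229--248.

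\bibitem{BZZ} D.~Bresch, J.~Zhang, S.~Zhu, Global regular solutions and inviscid limit for the multidimensional degenerate compressible Navier--Stokes equations with large initial mass, arXiv:2612.26286.

\bibitem{CJ} H.~J.~Choe, B.~J.~Jin, Existence of solutions of stationary compressible Navier--Stokes equations with large force, \emph{J. Funct. Anal.} 177 (2000), 54--88.

\bibitem{CMR} T.~Clopeau, A.~Mikeli\'c, R.~Robert, On the vanishing viscosity limit for the 2D incompressible Navier--Stokes equations with the friction type boundary conditions, \emph{Nonlinearity} 11 (1998), 1625--1636.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DJJY} C.~Dou, F.~Jiang, S.~Jiang, Y.-F.~Yang, Existence of strong solutions to the steady Navier--Stokes equations for a compressible heat-conductive fluid with large forces, \emph{J. Math. Pures Appl.} 103 (2015); arXiv:1302.7061.

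\bibitem{Gal} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Kel} J.~P.~Kelliher, Navier--Stokes equations with Navier boundary conditions for a bounded domain in the plane, \emph{SIAM J. Math. Anal.} 38 (2006), 210--232.

\bibitem{Liu} X.~Liu, Compressible viscous flows in a symmetric domain with complete slip boundary, arXiv:1612.07934.

\bibitem{NP} A.~Novotn\'y, M.~Padula, $L^p$-approach to steady flows of viscous compressible fluids in exterior domains, \emph{Arch. Rational Mech. Anal.} 126 (1994), 243--297.

\end{thebibliography}

\end{document}
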